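\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\sv}{\langle s\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Strong unique continuation at boundaries\\ and interfaces for the Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell system in isotropic media near a $C^{1,\alpha}$ surface which carries a perfect conductor, impedance, transmission or conductive sheet condition. We prove doubling inequalities, and hence strong unique continuation, at every point of the surface. As a consequence, one electromagnetic far field pattern determines a H\"older continuous surface impedance with logarithmic stability.
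\end{abstract}

\section{Introduction}
A time-harmonic electromagnetic field $F=(E,H)$ of wave number $k>0$, in a medium with scalar permittivity $\eps$ and scalar permeability $\mu$, satisfies
\begin{equation}\label{max}
\curl E=ik\mu H,\qquad \curl H=-ik\eps E .
\end{equation}
On a surface $\G$ which bounds the medium, or separates two media, we impose one of the four classical conditions
\begin{equation}\label{bc}
\begin{array}{lll}
{\rm(P)}& E_T=0 &\mbox{(perfect conductor)},\\
{\rm(I)}& \nu\times H=\lambda E_T &\mbox{(impedance)},\\
{\rm(T)}& [E_T]=0,\quad [H_T]=0 &\mbox{(transmission)},\\
{\rm(S)}& [E_T]=0,\quad \nu\times[H]=\lambda E_T &\mbox{(conductive sheet)}.
\end{array}
\end{equation}
Here $\nu$ is the unit normal, $E_T$ is the tangential part of $E$, and brackets denote jumps across $\G$.

The \emph{boundary unique continuation problem} asks whether a nontrivial field can vanish to infinite order at a point of $\G$, or on a subset of $\G$ of positive area. It arises, for instance, when one tries to recover $\lambda$ from one measurement, since (I) gives no information on $\lambda$ where $E_T$ vanishes.

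At interior points, strong unique continuation for \eqref{max} is due to V. Vogelsang \cite{vo} and T. \=Okaji \cite{ok}, and in quantitative form to T. Nguyen and J.-N. Wang \cite{nw}. For piecewise Lipschitz media, continuation from open sets is used in \cite{bct}. At the boundary, the closest result is that of W. Gerner \cite{ge}. He extends the qualitative theorem of \cite{aks} to differential forms whose tangential or normal part vanishes on a smooth boundary, which is the condition occurring in (P). Vanishing orders of analytic fields at impedance edges are studied in \cite{dlzz}. To our knowledge the problem was open for (I), (T) and (S), even for $C^\infty$ data. For the electromagnetic impedance there are uniqueness theorems and reconstruction methods \cite{ccm,cam}, but we know of no stability estimate from one far field.

The scalar theory is more complete. Boundary doubling inequalities hold for the Dirichlet problem in Dini domains \cite{ae,kn} and for the Neumann problem in $C^{1,1}$ domains \cite{ae}. Z. Li \cite{li} has recently treated Neumann harmonic functions in $C^{1,\alpha}$ domains. E. Sincich \cite{si} obtained volume and surface doubling inequalities for a Lipschitz acoustic impedance on a $C^{1,1}$ boundary, and deduced a stability estimate; see also \cite{asv,bcj}.

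In this paper we solve the problem for all four conditions, assuming only that $\G\in C^{1,\alpha}$ and $\lambda\in C^{0,\alpha}$ for some $\alpha>0$. The coefficients may be complex, and $\eps,\mu$ may change sign across $\G$ as long as the contrast is not $-1$.

There are two obstacles. First, flattening $\G$ produces leading coefficients which are only H\"older continuous, and for these unique continuation fails in general \cite{pl}. Second, an acoustic impedance is a lower order term, whereas the electromagnetic one is not. Indeed (I) implies
\begin{equation}\label{surfsys}
\curl_\G E_T=ik\mu H\cdot\nu,\qquad \dv_\G(\lambda E_T)=ik\eps E\cdot\nu ,
\end{equation}
an elliptic system on $\G$ with $\lambda$ in its principal part.

The proof has four steps.
\begin{description}
\item[i)] In a small ball centered on $\G$, the field is close to a harmonic field which continues across the tangent plane by an explicit formula (Proposition \ref{approx}).
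\item[ii)] The same formula extends $F$ across $\G$. The extension is nearly harmonic on balls of radius $\rho$ up to the much larger distance $\rho^{1-\beta}$ from $\G$ (Lemma \ref{ext}).
\item[iii)] We apply to the extension a Carleman estimate for the Euclidean Laplacian. Its weight decays across $\G$, so that no boundary terms appear, and is very convex near $\G$, so that the errors of ii) are absorbed (Lemma \ref{carl} and Proposition \ref{three}).
\item[iv)] The resulting bound on the vanishing order is improved to volume and surface doubling inequalities, which yield the stability of $\lambda$.
\end{description}
Steps i) and ii) occupy Section 3, and the other two occupy Section 4.

Convexified logarithmic weights are classical \cite{ho2}. Tilting the weight is akin to the displacement of the center in \cite{ae,kn,li}. Regularization at the scale $|x|/\tau$ is applied to the coefficients in \cite{liu}, while we apply it to the solution. The link between doubling and Muckenhoupt weights goes back to \cite{gl}. The passage from volume doubling to surface doubling, and then to the stability of an impedance, is the scheme of \cite{si}. Here it requires an additional argument, because $E_T$ can be much smaller than the full trace of $F$.

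\section{Main assumptions and results}
\subsection{Hypotheses and notation}
{\bf Assumptions on the surface.}\\
We write $x=(x',x_3)$ and $B_r=B_r(0)$. Let $\gamma:\R^2\to\R$ satisfy
\begin{equation}\label{graph}
\gamma(0)=0,\qquad \nabla\gamma(0)=0,\qquad |\nabla\gamma(x')-\nabla\gamma(y')|\le M|x'-y'|^\alpha .
\end{equation}
Since everything is local, we may and do assume $0<\alpha\le1/4$. We set
$$\G=\{x\in B_1: x_3=\gamma(x')\},\qquad \Om_\pm=\{x\in B_1:\pm(x_3-\gamma(x'))>0\},$$
and $\G_r(y)=\G\cap B_r(y)$. The normal $\nu$ points into $\Om_+$. Restrictions to $\Om_\pm$ carry the subscript $\pm$, and $[X]=X_+-X_-$. The H\"older seminorm on a set $S$ is denoted by $|\cdot|_{\alpha,S}$.

\medskip\noindent{\bf A priori information on the coefficients.}\\
The functions $\eps_\pm,\mu_\pm,\lambda$ are complex valued and satisfy
\begin{equation}\label{coef}
\|\eps_\pm\|_{C^{0,1}},\ \|\mu_\pm\|_{C^{0,1}},\ \|\lambda\|_{C^{0,\alpha}}\le M,\qquad |\eps_\pm|,\ |\mu_\pm|,\ |\lambda|\ge M^{-1}.
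\end{equation}
On $\G$ we also require
\begin{equation}\label{contrast}
|\mu_++\mu_-|\ge M^{-1}\ \mbox{ in cases (T), (S)},\qquad |\eps_++\eps_-|\ge M^{-1}\ \mbox{ in case (T)}.
\end{equation}

A \emph{solution} is a pair $F=(E,H)$ with $E_\pm,H_\pm\in H(\curl,\Om_\pm)$ which satisfies \eqref{max} and, in the trace sense, one of the conditions \eqref{bc}. In cases (I) and (S) it is understood that $E_T\in L^2_{\rm loc}(\G)$. In cases (P) and (I) the field is given in $\Om_+$, the traces are taken from $\Om_+$, and we put $F_-=0$.

The \emph{a priori data} are $\alpha,M,k$. Unless we say otherwise, $C$ and $c$ are positive constants depending on them only.

\subsection{The main results}
\begin{theorem}[Volume doubling inequality]\label{vol}
There exist $r_0\in(0,1/8)$ and $K>0$, depending on the a priori data only, with the following property. Let $F$ be a solution such that
\begin{equation}\label{freq}
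0<\|F\|_{L^2(B_1)}\le N\|F\|_{L^2(B_{r_0})}.
\end{equation}
Then, for every $x_0\in\G_{r_0}(0)$ and $0<r\le r_0$,
\begin{gather}
\|F\|_{L^2(B_r(x_0))}\ge r^{K(1+\log N)}\|F\|_{L^2(B_1)},\label{order}\\
\int_{B_{2r}(x_0)}|F|^2\le C_N\int_{B_r(x_0)}|F|^2,\label{doub}
\end{gather}
where $C_N$ depends on the a priori data and on $N$. In particular, a solution which vanishes to infinite order at $0$ vanishes in $B_{r_0}$.
\end{theorem}

\begin{theorem}[Surface doubling and $A_p$ property]\label{surf}
Assume \eqref{freq}. Let $g=|F_+|+|F_-|$ on $\G$; in case (I) we may also take $g=|E_T|$. There exist $C_N$, $n$ and $p>1$, depending on the a priori data and on $N$, such that for $x_0\in\G_{r_0}(0)$ and $0<r\le r_0$
\begin{equation}\label{sdoub}
\sup_{\G_r(x_0)}g\ge r^n\|F\|_{L^2(B_1)},\qquad \sup_{\G_{2r}(x_0)}g^2\le\frac{C_N}{r^2}\int_{\G_r(x_0)}g^2 .
\end{equation}
Moreover, for $x_0\in\G_{r_0/4}(0)$ and $0<r\le r_0/8$,
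\begin{equation}\label{ap}
\Big(\frac1{r^2}\int_{\G_r(x_0)}g^2\Big)\Big(\frac1{r^2}\int_{\G_r(x_0)}g^{-\frac2{p-1}}\Big)^{p-1}\le C_N .
\end{equation}
In particular $g>0$ almost everywhere on $\G_{r_0/4}(0)$.
\end{theorem}

For the inverse problem, let $D$ be a Lipschitz open set with $\overline D\subset B_{R_*}$ and with connected exterior $D^+$. Let $\G_I$ be a relatively open $C^{1,\alpha}$ portion of $\partial D$, and let $\Sigma\subset\G_I$ be compact. For $j=1,2$, let $F_j=(E_j,H_j)$ solve \eqref{max} in $D^+$ with $\eps=\mu=1$, and satisfy (I) on $\G_I$ with $\lambda=\lambda_j$. We assume that
$$E_j={\bf p}\,e^{ikx\cdot{\bf d}}+E_j^s,$$
where ${\bf p},{\bf d}$ are fixed orthogonal unit vectors and $E^s_j$ is radiating, with far field pattern $E_{j,\infty}$ (see \cite{ck}). No condition is imposed on $\partial D\setminus\G_I$, so partially coated conductors are included.

\begin{theorem}[Stability for $\lambda$]\label{stab}
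Suppose that $\lambda_1,\lambda_2$ satisfy \eqref{coef} on $\G_I$ and that $\|F_j\|_{L^2(D^+\cap B_{2R_*})}\le M$. If $0<\eta\le1/2$ and $\|E_{1,\infty}-E_{2,\infty}\|_{L^2(\mathbb S^2)}\le\eta$, then
$$\|\lambda_1-\lambda_2\|_{L^\infty(\Sigma)}\le C|\log\eta|^{-\vartheta},$$
where $C,\vartheta>0$ depend only on the a priori data and on $D,\G_I,\Sigma,R_*$.

If $\lambda_2$ is merely bounded and measurable, and $E_{1,\infty}=E_{2,\infty}$, then $\lambda_1=\lambda_2$ almost everywhere on $\G_I$.
\end{theorem}

\begin{remark}
Assumption \eqref{contrast} cannot be dropped. Let $\gamma=0$, $\eps_\pm=\mu_\pm=\pm1$ and $Q={\rm diag}(1,1,-1)$. Set
$$E_+=e^{ikx_2}\nabla\exp\big(-(x_3+ix_1)^{-1/2}\big),\qquad H_+=e_2\times E_+,$$
and $E_-(x)=QE_+(Qx)$, $H_-(x)=QH_+(Qx)$. This field satisfies \eqref{max} and (T), and it vanishes to infinite order at $0$. We also note that our proofs use isotropy in an essential way, and do not cover tensor valued $\eps$, $\mu$ or $\lambda$.
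\end{remark}

\section{The direct problem}
We write $m(x,r)=\sup_{B_r(x)}|F|$ and, in case (I), $e(y,r)=\sup_{\G_r(y)}|E_T|$.

\begin{lemma}[Interior approximation]\label{int}
If $B_{2\rho}(x)\subset\Om_\pm$, then
$$m(x,\rho)+\rho^\alpha|F|_{\alpha,B_\rho(x)}\le C\rho^{-3/2}\|F\|_{L^2(B_{2\rho}(x))},$$
and there is a harmonic $h$ in $B_\rho(x)$ with $|F-h|\le C\rho\,m(x,\rho)$.
\end{lemma}
\begin{proof}
Since $\dv(\eps E)=\dv(\mu H)=0$, the curls and divergences of $E$ and $H$ are bounded by $C|F|$. Hence $\Delta F=\dv Y$ with $|Y|\le C|F|$. The first assertion follows by iterating the interior $W^{1,p}$ estimates. For the second, subtract from $F$ the Newtonian potential of $\dv(Y{\bf 1}_{B_\rho(x)})$.
\end{proof}

For $y\in\G$, let $\pi_y$ be the orthogonal projection onto the affine tangent plane at $y$, and let $q_y$ be the reflection across that plane.

\begin{proposition}[Regularity and approximation at the surface]\label{approx}
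There exist $\rho_0>0$, depending on the a priori data only, and matrices $\mathsf A^\pm_y,\mathsf B^\pm_y,\mathsf C^\pm_y$, bounded by $C$ in $C^{0,\alpha}$ as functions of $y$, such that the following holds for $y\in\G_{1/2}(0)$ and $\rho\le\rho_0$.
\begin{description}
\item[a)] $m(y,\rho)+\rho^\alpha|F_\pm|_{\alpha,\Om_\pm\cap B_\rho(y)}\le C\rho^{-3/2}\|F\|_{L^2(B_{2\rho}(y))}$.
\item[b)] There is a pair $h=(h_+,h_-)$, harmonic in $B_\rho(y)$ and bounded by $Cm(y,2\rho)$, such that
$$|F_\pm-h_\pm|\le C\rho^\alpha m(y,2\rho)\quad\mbox{in }\overline{\Om}_\pm\cap B_\rho(y)$$
and, for all $x\in B_\rho(y)$,
\begin{equation}\label{law}
h_\pm(x)=\mathsf A_y^\pm h_\pm(q_yx)+\mathsf B_y^\pm h_\mp(x)+\mathsf C^\pm_yh(\pi_yx).
\end{equation}
\item[c)] In case (I), write $e=e(y,2\rho)$ and $m=m(y,2\rho)$. Then $\rho^\alpha|E_T|_{\alpha,\G_\rho(y)}\le C(e+\rho m)$. Moreover, there is a harmonic $h_0=h_0\circ\pi_y$ in $B_\rho(y)$ with
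$$|h_0|\le C(e+\rho m),\qquad |E_T-h_0|\le C(\rho^\alpha e+\rho m)\quad\mbox{on }\G_\rho(y).$$
\end{description}
\end{proposition}
\begin{proof}
After a rigid motion we may take $y=0$, with \eqref{graph} valid locally. Put
$$\Theta(z)=(\rho z',\rho z_3+\gamma(\rho z')),\qquad J=\rho^{-1}D\Theta,\qquad \mathsf G=J^{-1}J^{-T}.$$
Then $\det J=1$ and $J=I+O(\rho^\alpha)$ in $C^{0,\alpha}(B_2)$. We work on half balls in the variable $z$ and on their flat faces. Each estimate is made on a slightly smaller set than the previous one, the radii staying between $7/4$ and $5/4$.

\emph{Potentials.} Let $(X,\kappa)$ be either $(E,\eps)$ or $(H,\mu)$, and set $\hat X=J^T(X\circ\Theta)$. On each side,
$$|\curl\hat X|\le C\rho|\hat F|,\qquad \dv(\kappa\mathsf G\hat X)=0 .$$
On a half ball, the curl has a right inverse on divergence free fields which is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$ (see \cite{com}). Thus, whenever $\hat F\in L^p$,
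\begin{equation}\label{dec}
\hat X_\pm=\nabla\varphi^X_\pm+Y^X_\pm,\qquad \|Y^X_\pm\|_{W^{1,p}}\le C\rho\|\hat F\|_{L^p}.
\end{equation}
We denote by $Y$ any linear combination, with coefficients bounded in $C^{0,\alpha}$, of the fields $Y^X_\pm$, of their mirror images or of their traces.

\emph{The equation on the surface.} In cases (I) and (S), let $\varphi$ be the trace of $\varphi^E_+$ and $\psi$ the trace of $\varphi_+^H-\varphi_-^H$. Let $\mathsf g$ be the first fundamental form of the dilated surface, and write $(v_1,v_2)^\perp=(-v_2,v_1)$. The condition $\nu\times[H]=\lambda E_T$ becomes
\begin{equation}\label{cr}
(\nabla'\psi)^\perp=\Lambda\nabla'\varphi+Y,\qquad \Lambda=\lambda\sqrt{\det\mathsf g}\;\mathsf g^{-1}.
\end{equation}
Here $\Lambda=\lambda(y)I+O(\rho^\alpha)$ in $C^{0,\alpha}$, and $\varphi,\psi\in H^1_{\rm loc}$ because $E_T\in L^2_{\rm loc}$. Taking the divergence, we get
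\begin{equation}\label{2d}
\dv'(\Lambda\nabla'\varphi+Y)=0 .
\end{equation}

\emph{The equations in the half ball.} The potentials satisfy $\dv(\kappa\mathsf G\nabla\varphi^X_\pm+Y)=0$. If $[E_T]=0$, then $E$ belongs to $H(\curl)$ across $\G$, so $\mu H$ is divergence free across $\G$. Likewise $[H_T]=0$ implies that $\eps E$ is divergence free across $\G$. Hence each of the fields $E,H$ satisfies one of three conditions on $\{z_3=0\}$.
\begin{itemize}
\item Dirichlet: $\nabla'\varphi^X_\pm=\nabla'b+Y$. This holds for $E$ in (P) with $b=0$, for $E$ in (I) and (S) with $b=\varphi$, and for $H$ in (I) with $b=\psi$.
\item Neumann: $\kappa\mathsf G\hat X\cdot e_3=0$. This holds for $H$ in (P).
\item Jump: $\nabla'[\varphi^X]=\nabla'b+Y$ and $[\kappa\mathsf G\hat X\cdot e_3]=0$. This holds for $E$ and $H$ in (T) with $b=0$, and for $H$ in (S) with $b=\psi$.
\end{itemize}
In (P) and (I) only the side $+$ is meant. Let $Q$ be the reflection across $\{z_3=0\}$ and $P$ the projection onto it. In the jump case, with $\kappa_\pm$ evaluated at $y$, we use in the upper half ball the unknowns
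$$w_1(z)=\varphi_+^X(z)-\varphi_-^X(Qz),\qquad w_2(z)=\kappa_+\varphi_+^X(z)+\kappa_-\varphi_-^X(Qz).$$
This substitution is boundedly invertible by \eqref{contrast}. In all cases we arrive at a system
\begin{equation}\label{3d}
\dv(\nabla w+\mathcal B\nabla w+Y)=0,\qquad \|\mathcal B\|_{C^{0,\alpha}}\le C\rho^\alpha .
\end{equation}
On the flat face, each component of $w$ has either zero flux or tangential gradient $\nabla'b+Y$.

\emph{Regularity.} For $\rho_0$ small, \eqref{2d} and \eqref{3d} are small perturbations of the Laplace equation, the latter with Dirichlet or Neumann conditions. So the local Calder\'on--Zygmund and Schauder estimates apply (see \cite{mo}). For $\mathcal X=L^4$ and $\mathcal X=C^{0,\alpha}$ they give, on smaller sets,
\begin{align*}
\|\nabla'\varphi\|_{\mathcal X}&\le C(\|\nabla'\varphi\|_{L^2}+\|Y\|_{\mathcal X}),\\
\|\nabla w\|_{\mathcal X}&\le C(\|\nabla w\|_{L^2}+\|\nabla'b\|_{\mathcal X}+\|Y\|_{\mathcal X}).
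\end{align*}
Moreover $\|\nabla'\varphi\|_{L^2}\le C\|\hat F\|_{L^2}$, by the Caccioppoli inequality for \eqref{2d} and the trace theorem, and $\nabla'\psi$ is controlled through \eqref{cr}.

We first use \eqref{dec} with $p=2$. The fields $Y$ and their traces are then in $L^4$, and we obtain $\hat F\in L^4$. We next use \eqref{dec} with $p=4$. Since $W^{1,4}\subset C^{0,1/4}$, we now have $\|Y\|_{C^{0,\alpha}}\le C\rho\|\hat F\|_{L^2}$, and a) follows.

\emph{Approximation.} Normalize $m(y,2\rho)=1$, so that $Y=O(\rho)$ in $C^{0,\alpha}$. In cases (I) and (S), let $e$ be the supremum of $|E_T|$ on $\G_{2\rho}(y)$. Then $\|\nabla'\varphi\|_{C^{0,\alpha}}\le C(e+\rho)$. By \eqref{2d}, $\Delta'\varphi$ is the divergence of a field of size $O(\rho^\alpha e+\rho)$ in $C^{0,\alpha}$. Hence there is a harmonic $\varphi_0(z')$ with
$$\|\nabla'(\varphi-\varphi_0)\|_{C^{0,\alpha}}\le C(\rho^\alpha e+\rho).$$
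This proves c), with $h_0=(\nabla'\varphi_0,0)$. By \eqref{cr}, $\psi$ is approximated with the same accuracy by the harmonic function $\psi_0$ defined by $(\nabla'\psi_0)^\perp=\lambda(y)\nabla'\varphi_0$. So in every case $b=b_0+O(\rho^\alpha)$ in $C^{1,\alpha}$, with $b_0(z')$ harmonic.

We now regard $\mathcal B\nabla w+Y$ in \eqref{3d}, and the error in the Dirichlet condition, as data of size $O(\rho^\alpha)$. We subtract a solution of the Poisson equation with these data, which is $O(\rho^\alpha)$ in $C^1$, and apply the Schwarz reflection principle. Up to constants and to errors $O(\rho^\alpha)$ in $C^1$, each Dirichlet component of $w$ is $b_0$ plus a harmonic function odd in $z_3$, and each Neumann component is a harmonic function even in $z_3$.

Therefore $\hat X_\pm=v_\pm+O(\rho^\alpha)$, where $v_\pm$ are bounded harmonic gradients in the whole ball. The parities just found mean, in the three cases respectively,
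\begin{align*}
v_\pm(z)&=-Qv_\pm(Qz)+2Pv_\pm(Pz),\\
v_+(z)&=Qv_+(Qz),\\
(\kappa_++\kappa_-)v_\pm(z)&=(\kappa_\pm-\kappa_\mp)Qv_\pm(Qz)+2\kappa_\mp v_\mp(z)+2\kappa_\mp P(v_\pm-v_\mp)(Pz).
\end{align*}
Let $h_\pm(x)$ consist of the fields $v_\pm(x/\rho)$ for $X=E,H$, with $h_-=0$ in cases (P) and (I). Since $|\rho^{-1}\Theta(z)-z|\le C\rho^\alpha$, we obtain b). In the original coordinates $P=I-\nu\otimes\nu$ and $Q=I-2\nu\otimes\nu$, so the matrices in \eqref{law} are H\"older continuous in $y$.
\end{proof}

We now fix $\beta=\alpha^2/8$. For $x$ near $0$ we put
$$y(x)=(x',\gamma(x')),\quad d(x)=|x-y(x)|,\quad \pi(x)=\pi_{y(x)}x,\quad q(x)=q_{y(x)}x.$$
With $L$ a large absolute constant, we set
$$Z_\pm(x,\rho)=\begin{cases}B_{L\rho}(x)&\mbox{if }x\in\overline\Om_\pm,\\ B_{L\rho}(x)\cup B_{L\rho}(\pi(x))\cup B_{L\rho}(q(x))&\mbox{otherwise.}\end{cases}$$

\begin{lemma}[Almost harmonic extension]\label{ext}
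There exist $R_0>0$, depending on the a priori data only, and bounded measurable extensions $\tilde F_\pm$ of $F_\pm$ to $B_{3R_0}$ with the following property. Let $|x|\le R_0$, $\rho\le R_0$ and $d(x)\le\rho^{1-\beta}$, and let $\mathcal M=\sup_{Z_\pm(x,\rho)}|F|$. Then there is a harmonic $h$ in $B_{2\rho}(x)$ such that
$$|h|\le C\mathcal M,\qquad|\tilde F_\pm-h|\le C\rho^{4\beta}\mathcal M\quad\mbox{in }B_{2\rho}(x).$$
\end{lemma}
\begin{proof}
We treat the sign $+$. We take $R_0$ so small that $|\nabla\gamma|\le1/100$ in the region considered. When $z$ lies on the wrong side of $\G$, we agree that $F_\pm(z)$ means $F_\pm(y(z))$. For $z\in\Om_-$ define
\begin{equation}\label{defext}
\tilde F_+(z)=\mathsf A_y^+F_+(q_yz)+\mathsf B_y^+F_-(z)+\mathsf C_y^+(F_+,F_-)(\pi_yz),\qquad y=y(z).
\end{equation}

Let $z\in B_{2\rho}(x)\cap\Om_-$. In any one of the three terms, let us replace $y(z)$ by another point $y\in\G$ with $|y-x|\le3\rho^{1-\beta}$. By \eqref{graph}, the points $q_yz$ and $\pi_yz$ move by at most
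$$C\rho^{(1-\beta)(1+\alpha)}\le C\rho^{1+\alpha/2},$$
and the matrices change by $O(\rho^{\alpha/2})$. By the H\"older estimates of Lemma \ref{int} and Proposition \ref{approx}, used at scale $\rho$, the term changes by at most $C\rho^{\alpha^2/2}\mathcal M=C\rho^{4\beta}\mathcal M$. So we may freeze $y$ in each term separately.

Suppose $d(x)\le10\rho$. Freeze $y=y(x)$ and take $h_\pm$ from Proposition \ref{approx} in $B_{13\rho}(y)$. For $z\in B_{2\rho}(x)\cap\Om_-$, the point $q_yz$ is within $C\rho^{1+\alpha}$ of $\Om_+$, and $\pi_yz$ is within $C\rho^{1+\alpha}$ of $\G$. Hence $F_\pm$ may be replaced by $h_\pm$ in \eqref{defext} with an error $C\rho^\alpha\mathcal M$. By \eqref{law}, $h_+$ approximates $\tilde F_+$ on both sides of $\G$.

If $d(x)>10\rho$ and $x\in\Om_+$, we use Lemma \ref{int}.

Finally, suppose $d(x)>10\rho$ and $x\in\Om_-$. Then $B_{4\rho}(x)\subset\Om_-$ and $B_{4\rho}(q(x))\subset\Om_+$. With $y=y(x)$, Lemma \ref{int} gives harmonic approximations of the first two terms of \eqref{defext}. In the third term we freeze $y=y(\pi(x))$, and we take $h=(h_+,h_-)$ from Proposition \ref{approx} in $B_{4\rho}(y)$. For $z\in B_{2\rho}(x)$, the point $\pi_yz$ lies in $B_{3\rho}(y)$ and within $C\rho^{1+\alpha}$ of $\G$. So the third term equals $\mathsf C_y^+h(\pi_yz)+O(\rho^\alpha\mathcal M)$. By \eqref{law}, the function $\mathsf C_y^+h\circ\pi_y$ is harmonic in $B_{4\rho}(y)$. It is constant in the direction $\nu(y)$, so it is harmonic in $B_{2\rho}(x)$ as well.
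\end{proof}

\section{Unique continuation and the inverse problem}
We work near the origin, at distances which are small in terms of the a priori data. All constants are independent of the large parameter $\tau$. From now on
$$r=|x|,\qquad\rho=\rho(x)=r/\tau,\qquad \ell=\tau^{\beta-1},\qquad\delta=\beta^2/5,\qquad dV=r^{-3}dx .$$
Note that $\ell r\le\rho^{1-\beta}$ and $d\le2r$.

We first regularize the signed distance. The function $d_\ell=d+\ell r$ is Lipschitz, and positive away from $0$. Take a partition of unity of bounded overlap, adapted to balls $B_{cd_\ell(x_j)}(x_j)$ \cite[Theorem 1.4.10]{ho}. Use it to glue the first order Taylor polynomials of $\gamma$ at the points $x_j'$. By \eqref{graph}, the resulting smooth function $\tilde\gamma(x)$ satisfies
$$|\tilde\gamma-\gamma|\le Cd_\ell^{1+\alpha},\quad|\nabla(\tilde\gamma-\gamma)|\le Cd_\ell^\alpha,\quad|\nabla^j\tilde\gamma|\le Cd_\ell^{1+\alpha-j}\quad(j=2,3,4).$$
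Put $\sigma=x_3-\tilde\gamma$, $s=\sigma/r$ and $\sv=(s^2+\ell^2)^{1/2}$. Then
\begin{equation}\label{sig}
|\sigma-(x_3-\gamma(x'))|\le d/4+\rho,\qquad c\,d_\ell/r\le\sv\le C\,d_\ell/r .
\end{equation}
The weights are
\begin{gather*}
\Phi_\pm=-\log r+r^\delta\pm r^{2\delta}s+r^\beta f(s),\qquad f(s)=\sv^{1+\beta}-\ell^{1+\beta},\\
W_\pm=r^{1/2}e^{\tau\Phi_\pm},\qquad W=\max(W_+,W_-),\qquad w=r^\delta+r^{\beta+4\delta}\sv^{\beta-1}.
\end{gather*}
Since $0\le f(s)\le C|s|$ and $\sv\ge1/\tau$, the definitions and \eqref{sig} give
\begin{equation}\label{easy}
\begin{gathered}
|\nabla\log W_\pm|+|\nabla\log w|\le C/\rho,\qquad r^\delta\le w\le C\tau,\\
r^{1/2-\tau}\le W\le r^{1/2}(2/r)^\tau,\qquad W\le CW_\pm\ \mbox{ in }\overline\Om_\pm .
\end{gathered}
\end{equation}
Where $d\le C\rho^{1-\beta}$ we have $\sv\le C(\tau\rho^\beta)^{-1}$. Hence
\begin{equation}\label{gain}
w\ge cr^{2\beta}(\tau\rho^\beta)^{1-\beta}\ge c\tau\rho^{3\beta}\qquad\mbox{where }d\le C\rho^{1-\beta}.
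\end{equation}

\begin{lemma}[Carleman estimate]\label{carl}
There exist $R_1,\tau_0>0$, depending on the a priori data only, such that for $\tau\ge\tau_0$ and $u\in C^\infty_c(B_{R_1}\setminus\{0\})$
$$\int wW_\pm^2|u|^2\,dV\le C\tau\int W_\pm^2|\rho^2\Delta u|^2\,dV .$$
\end{lemma}
\begin{proof}
We may take $u$ real, and we drop the subscript $\pm$. Let $t=-\log r$. The metric $r^{-2}dx^2$ is the product metric on $\R\times\mathbb S^2$, and its volume element is $dV$. Let $D$ and $\Delta_c$ be its covariant derivative and its Laplacian. Norms and integrals in this proof refer to this metric. For $v=Wu$ we have $\tau^2W\rho^2\Delta u=Sv+Av$, where
$$S=\Delta_c+\tau^2|D\Phi|^2-\tfrac14,\qquad A=-\tau(2D\Phi\cdot D+\Delta_c\Phi).$$
Integration by parts gives
\begin{equation}\label{comm}
2\int Sv\,Av=\int4\tau D^2\Phi(Dv,Dv)+\big(4\tau^3D^2\Phi(D\Phi,D\Phi)-\tau\Delta_c^2\Phi\big)v^2 .
\end{equation}
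The estimates for $\tilde\gamma$ imply
$$|s-x_3/r|+|D(s-x_3/r)|\le Cr^\alpha,\qquad|D^js|\le C(1+r^\alpha\sv^{1+\alpha-j})\quad(j=2,3,4).$$
Since $D^2t=0$ and $\alpha\ge\beta+5\delta$, we obtain
\begin{gather*}
D^2\Phi=\delta^2r^\delta\,dt\otimes dt+r^\beta f''(s)\,Ds\otimes Ds+\mathcal R,\\
f''(s)\ge\beta\sv^{\beta-1},\qquad |\mathcal R|\le C(r^{2\delta}+r^\alpha\sv^{\alpha-1})\le Cr^\delta w .
\end{gather*}
Next, $dt\cdot Ds=O(r^\alpha)$ and $|Ds|^2=1-s^2+O(r^\alpha)$. Therefore
$$D\Phi\cdot dt=1+O(r^\delta),\qquad D\Phi\cdot Ds=\pm r^{2\delta}(1-s^2)+O(r^\beta).$$
Thus $|D\Phi\cdot Ds|\ge r^{2\delta}/2$ where $|s|\le1/2$, while $w\le Cr^\delta$ where $|s|\ge1/2$. For $R_1$ small it follows that
\begin{equation}\label{conv}
D^2\Phi(D\Phi,D\Phi)\ge cw,\qquad D^2\Phi(Dv,Dv)\ge-CR_1^\delta w|Dv|^2 .
\end{equation}

For the fourth order term we have
$$|\Delta_c^2\Phi|\le C(r^\delta+r^\beta\sv^{\beta-3})\le C(r^\delta+\tau^{2-2\beta}r^\beta\sv^{\beta-1}).$$
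If $r^{4\delta}\ge\tau^{-\beta}$, then $r^\beta\sv^{\beta-1}\le\tau^\beta w$. Otherwise $r^{\beta-\delta}\le1/\tau$, because $\beta(\beta-\delta)\ge4\delta$, and so $r^\beta\sv^{\beta-1}\le r^\delta\le w$. In both cases
\begin{equation}\label{four}
|\Delta_c^2\Phi|\le C\tau^{2-\beta}w .
\end{equation}
Finally, multiply $Sv$ by $wv$ and integrate. Since $|Dw|\le C\tau w$ and $w\le C\tau$, this yields
\begin{equation}\label{grad}
\tau\int w|Dv|^2\le C\tau^3\int wv^2+C\int(Sv)^2 .
\end{equation}
For $R_1$ small and $\tau_0$ large, \eqref{comm}--\eqref{grad} give $\int(Sv+Av)^2\ge c\tau^3\int wv^2$, which is the assertion.
\end{proof}

We abbreviate $Z_\pm(x)=Z_\pm(x,\rho(x))$, and we call the set $\{d\le\rho^{1-\beta}\}$ the \emph{layer}.

\begin{lemma}[Decay of the weight across $\G$]\label{decay}
Let $x\in\Om_\mp$ be close to $0$ and let $\tau$ be large. If $0\ne z\in Z_\pm(x)$, then $|z|\le\frac32|x|$ and
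$$W_\pm(x)\le C\,\frac{|z|^2}{|x|^2}\,\exp\Big(-\frac{r^{2\delta}d}{4\rho}\Big)W(z),$$
where $r,d,\rho$ are evaluated at $x$.
\end{lemma}
\begin{proof}
With $y=y(x)$ and $\nu=\nu(y)$, we have
$$|q(x)|^2=r^2-4((x-y)\cdot\nu)(y\cdot\nu),\qquad|y\cdot\nu|\le Cr^{1+\alpha}.$$
Since $\pi(x)$ is the midpoint of $x$ and $q(x)$, it follows that $|z|\le r+Cr^\alpha d+L\rho$.

Let $W_0(r)=r^{1/2-\tau}e^{\tau r^\delta}$, so that $W_0\le W$. The function $r^2W_0(r)$ is decreasing, and its logarithmic derivative is at least $-\tau/r$. Hence
$$r^2W_0(r)\le C\exp(Cr^\alpha d/\rho)\,|z|^2W(z).$$
On the other hand $\tau s=\sigma/\rho$, and \eqref{sig} gives, in $\Om_\mp$,
$$\log\frac{W_\pm}{W_0}\le r^{2\delta}\Big(1-\frac{3d}{4\rho}\Big)+Cr^\beta\Big(1+\frac d\rho\Big)\le C-\frac{r^{2\delta}d}{2\rho}.$$
We combine the two inequalities and use $\alpha>2\delta$.
\end{proof}

\begin{proposition}[Three spheres inequality]\label{three}
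Write $m(r)=m(0,r)$. There exist $R,\tau_1>0$, depending on the a priori data only, such that for $0<r_1\le R/16$ and $\tau\ge\tau_1$
$$m(R/16)\le C\big(r_1^{-\tau}m(r_1)+2^{-\tau}m(8R)\big).$$
\end{proposition}
\begin{proof}
Choose $R$ so small that all the preceding results apply at distances and radii up to $8R$.

\emph{Smoothing.} Let $\zeta\in C_c^\infty(B_1)$ be radial with integral one, and set
$$U_\pm(x)=\int\tilde F_\pm(x+\rho(x)\xi)\,\zeta(\xi)\,d\xi .$$
This function is smooth for $x\ne0$. Let $\omega=\rho^{4\beta}$ in the layer and $\omega=\rho$ outside it, and let $\mathcal M_\pm(x)=\sup_{Z_\pm(x)}|F|$.

Suppose that $x$ lies in the layer or in $\Om_\pm$. By Lemma \ref{ext} or Lemma \ref{int}, $\tilde F_\pm$ is within $C\omega\mathcal M_\pm$ of a harmonic function $h$ in $B_{2\rho}(x)$. Radial averaging reproduces $h$. Differentiating the kernel, we get $\rho^j|\nabla^j(U_\pm-h)|\le C\omega(x)\mathcal M_\pm(x)$ in $B_{\rho/2}(x)$ for $j\le2$. Thus, at such points $x$,
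\begin{equation}\label{U1}
|U_\pm|+\rho|\nabla U_\pm|\le C\mathcal M_\pm,\qquad\rho^2|\Delta U_\pm|\le C\omega\mathcal M_\pm .
\end{equation}
For $x\in\overline\Om_\pm$, the mean value property of $h$ also gives
\begin{equation}\label{U2}
|F_\pm(x)|^2\le C\tau^3\int_{B_{\rho/2}(x)}|U_\pm|^2\,dV+C\omega^2\mathcal M_\pm^2 .
\end{equation}

\emph{Cutting off.} Let $\chi$ be smooth, equal to $1$ on $[-\frac14,\infty)$ and to $0$ on $(-\infty,-\frac12]$, and put $\chi_\pm=\chi(\pm\sigma\rho^{\beta-1})$. By \eqref{sig}, $\chi_\pm=1$ in $\Om_\pm$ and wherever $d\le\rho^{1-\beta}/8$. Also, $\chi_\pm=0$ in the part of $\Om_\mp$ outside the layer. Let $\chi_0$ be a radial cutoff, equal to $1$ for $r_1/2\le r\le2R$ and supported in $r_1/4\le r\le4R$. For $j=1,2$, the derivatives of order $j$ of these cutoffs are $O(\rho^{-j})$. Set $u_\pm=\chi_0\chi_\pm U_\pm$.

Let $G=W|F|$ for $r_1\le r\le R$, and $G=0$ elsewhere. Define
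$$G^*(x)=\sup_{B_{\rho(x)}(x)}G,\qquad\mathcal I=\int w\,(G^*)^2\,dV<\infty,\qquad\mathcal G(x)=\sup_{z\in Z(x)}\frac{|z|^2}{|x|^2}G(z).$$
Here $Z(x)=Z_+(x)\cup Z_-(x)$ in the layer, and $Z(x)=B_{L\rho}(x)$ outside it. The values of $F$ outside the annulus $r_1\le r\le R$ are accounted for by
$$\mathcal E_0=(8/r_1)^\tau m(r_1)+(4/R)^\tau m(8R).$$

Indeed, let $x\in{\rm supp}\,u_\pm$ and $z\in Z_\pm(x)$. If $|z|<r_1$ or $|x|\ge R/2$, then $W_\pm(x)|F(z)|\le r^{1/2}\mathcal E_0$ by \eqref{easy}. This covers all $z$ outside the annulus, and all $z$ when $x\in{\rm supp}\,\nabla\chi_0$. For $z$ in the annulus, \eqref{easy} and Lemma \ref{decay} give $W_\pm(x)|F(z)|\le C\mathcal G(x)$. If $x\in{\rm supp}\,\nabla\chi_\pm$, Lemma \ref{decay} provides the additional factor
$$\exp(-r^{2\delta}\rho^{-\beta}/32)\le\exp(-\rho^{-\beta/2}/32)\le C\omega .$$
By \eqref{U1} we conclude that $W_\pm\rho^2|\Delta u_\pm|\le C(\omega\mathcal G+r^{1/2}\mathcal E_0)$. Lemma \ref{carl} then yields
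\begin{equation}\label{up}
\mathcal J:=\sum_\pm\int wW_\pm^2|u_\pm|^2\,dV\le C\tau\int_{B_{4R}}\omega^2\mathcal G^2\,dV+C\tau\mathcal E_0^2 .
\end{equation}

\emph{The error term.} We claim that
\begin{equation}\label{err}
\tau\int_{B_{4R}}\omega^2\mathcal G^2\,dV\le C\tau^{-2\beta}\mathcal I .
\end{equation}
By the definition of $G^*$,
\begin{equation}\label{star}
G(z)^2\le C\tau^3\int_{B_{\rho(z)/2}(z)}(G^*)^2\,dV .
\end{equation}
Therefore
$$\mathcal G(x)^2\le C\tau^3\int\frac{|\xi|^4}{|x|^4}\,G^*(\xi)^2\,dV(\xi).$$
The integral extends over those $\xi$ with $|\xi|\le2|x|$ which satisfy $|\xi-x|\le3\rho^{1-\beta}$ if $x$ is in the layer, and $|\xi-x|\le2L\rho$ if it is not. We insert this in \eqref{err} and integrate first in $x$, over three regions.
\begin{itemize}
\item The points $x$ outside the layer contribute at most $C\int\tau\rho^2(G^*)^2dV\le C\tau^{-1}\mathcal I$.
\item Let $x$ be in the layer, with $\rho^{1-\beta}\le r/6$. Then $|\xi|$ and $|x|$ are comparable, and $d(\xi)\le C\rho(\xi)^{1-\beta}$. For fixed $\xi$, the admissible points $x$ fill a set of $V$-measure at most $C\tau^{-3}\rho(\xi)^{-3\beta}$.
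\item Let $x$ be in the layer, with $\rho^{1-\beta}>r/6$, that is, $\tau<6\rho(x)^{-\beta}$. Then $\omega^2\tau^3\le C\rho(x)^{5\beta}$, and
$$\int_{|x|\ge|\xi|/2}\rho(x)^{5\beta}\frac{|\xi|^4}{|x|^4}\,dV(x)\le C\rho(\xi)^{5\beta}.$$
Moreover $\tau\le C\rho(\xi)^{-\beta}$, so again $d(\xi)\le2\tau\rho(\xi)\le C\rho(\xi)^{1-\beta}$.
\end{itemize}
The last two regions thus contribute at most
$$C\int_{\{d\le C\rho^{1-\beta}\}}\tau\rho^{5\beta}(G^*)^2\,dV,$$
and \eqref{err} follows from \eqref{gain}.

\emph{Conclusion.} Let $z\in\overline\Om_\pm$ with $r_1\le|z|\le R$. Then $u_\pm=U_\pm$ in $B_{\rho(z)/2}(z)$, and \eqref{U2}, \eqref{easy} give
$$G(z)^2\le C\tau^3\sum_\pm\int_{B_{\rho(z)/2}(z)}W_\pm^2|u_\pm|^2\,dV+C\tau^{-8\beta}\sup_{B_{L\rho(z)}(z)}G^2+C|z|\mathcal E_0^2 .$$
We take the supremum over $z\in B_{\rho(x)}(x)$, multiply by $w(x)$ and integrate. By \eqref{star}, \eqref{easy} and Fubini's theorem,
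$$\mathcal I\le C\mathcal J+C\tau^{-8\beta}\mathcal I+C\tau\mathcal E_0^2 .$$
Together with \eqref{up} and \eqref{err}, this shows that $\mathcal I\le C\tau\mathcal E_0^2$ for $\tau$ large. Using \eqref{star} and \eqref{easy} once more, we find $|F(z)|\le C\tau^2|z|^{\tau-1}\mathcal E_0$ in the annulus. For $r_1\le|z|\le R/16$, the right hand side is at most
$$C\tau^2\big((2r_1)^{-\tau}m(r_1)+4^{-\tau}m(8R)\big),$$
and the proposition follows.
\end{proof}

The next lemma is a version of the familiar three annulus argument (compare \cite{sim}).

\begin{lemma}[From finite order to doubling]\label{iter}
Let $n\ge1$, and let $\phi$ be nondecreasing on $(0,r_0]$ with $r^n\le\phi(r)\le C_2$. Suppose that for each $r\le r_0$ there is a function $\phi_r\ge0$ such that, for $0<\theta\le1/4$,
$$\theta^n\phi_r(\theta)\le C_1\phi_r(\theta^2),\qquad|\phi(\theta r)-\phi_r(\theta)|\le C_1(\theta^{n+1}+r^\alpha+\eta)\phi(r).$$
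There is $\eta_0>0$, depending on $n$ and $C_1$ only, such that $0\le\eta\le\eta_0$ implies $\phi(2r)\le C_3\phi(r)$ for $r\le r_0/2$. Here $C_3$ depends on $n,\alpha,r_0,C_1,C_2$.
\end{lemma}
\begin{proof}
Fix $\theta$ small in terms of $C_1$. Put $\eta_0=\theta^{2n+2}$, and choose $\bar r\le r_0$ with $\bar r^\alpha\le\eta_0$. Call a radius $r\le\bar r$ good if $\phi(\theta r)\ge\theta^{n+1/2}\phi(r)$. If $r$ is good, then
$$\phi_r(\theta)\ge(1-3C_1\theta^{1/2})\phi(\theta r)\ge\tfrac12\phi(\theta r).$$
Consequently
$$\phi(\theta^2r)\ge\phi_r(\theta^2)-3C_1\theta^{2n+2}\phi(r)\ge\Big(\frac{\theta^n}{2C_1}-3C_1\theta^{n+3/2}\Big)\phi(\theta r),$$
so $\theta r$ is good too. If none of $\bar r,\theta\bar r,\dots,\theta^{j-1}\bar r$ is good, then $(\theta^j\bar r)^n\le\theta^{j(n+1/2)}C_2$, which bounds $j$. Hence all the radii $\theta^j\bar r$ are good from a controlled index on. This gives the doubling inequality for small $r$. For the remaining radii it follows from the bounds on $\phi$.
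\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{vol}]
Normalize $\|F\|_{L^2(B_1)}=1$. After a rigid motion, Proposition \ref{three} applies at every $x_0\in\G_{1/4}(0)$, with the same $R$ and $\tau_1$. Let $r_0=R/32$ and $x_0\in\G_{r_0}(0)$, and now write $m(r)=m(x_0,r)$. Then $m(R/16)\ge m(0,r_0)\ge1/N$, and $m(8R)\le C$ by Proposition \ref{approx}. Hence
$$1/N\le Cr^{-\tau}m(r)+C2^{-\tau}.$$
Choosing $\tau=\tau_1+\log_2(2CN)$, we get
\begin{equation}\label{low}
m(r)\ge r^n\quad\mbox{for }r\le r_0,\qquad\mbox{with an integer }n\le C(1+\log N).
\end{equation}

Given $r\le r_0$, take $h_\pm$ from Proposition \ref{approx} in $B_{r/2}(x_0)$. Let $\mathcal P_\pm$ be their Taylor polynomials of degree $n$ at $x_0$, and set
$$m_r(\theta)=\max_\pm\ \sup_{\Om_\pm\cap B_{\theta r}(x_0)}|\mathcal P_\pm| .$$
Then $|m(\theta r)-m_r(\theta)|\le C_N(\theta^{n+1}+r^\alpha)m(r)$. Each of the sets $\Om_\pm\cap B_{\theta^2r}(x_0)$ contains a ball of radius $\theta^2r/4$. So the growth bound for polynomials of degree $n$ gives $\theta^nm_r(\theta)\le C_Nm_r(\theta^2)$. By Lemma \ref{iter} with $\eta=0$, and by \eqref{low} for the larger radii,
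\begin{equation}\label{mdoub}
m(2r)\le C_Nm(r)\qquad\mbox{for }r\le4r_0 .
\end{equation}
Part a) of Proposition \ref{approx} turns \eqref{low} and \eqref{mdoub} into \eqref{order} and \eqref{doub}. Finally, if $F\not\equiv0$ in $B_{r_0}$, then \eqref{freq} holds for some $N$, and \eqref{order} excludes a zero of infinite order.
\end{proof}

\begin{lemma}[Lower bound for the traces]\label{trace}
Assume \eqref{freq}. For $x_0\in\G_{r_0}(0)$ and $r\le2r_0$,
$$m(x_0,r)\le C_N\sup_{\G_r(x_0)}(|F_+|+|F_-|).$$
In case (I) we also have $r\,m(x_0,r)\le C_N\,e(x_0,r)$.
\end{lemma}
\begin{proof}
By \eqref{mdoub} it suffices to consider small $r$. Suppose that one of the inequalities fails. Then there is a sequence of configurations with the same a priori data and the same $N$, and of radii $r\to0$, along which the ratio of the left side to the right side tends to infinity.

Flatten and dilate by the map $\Theta$ of Proposition \ref{approx}, with $\rho=r$, and divide $F$ by $m(x_0,r)$. By \eqref{mdoub} and the H\"older estimate, a subsequence converges uniformly on the closed half balls of radius $3/2$. The limit $(E^0_\pm,H^0_\pm)$ is curl free and divergence free. Its supremum over the unit ball is one.

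We claim that its traces vanish on the flat unit disk. For the first inequality this is immediate. For the second, the tangential traces vanish because $|H_T|\le M|E_T|$ and $e/m\to0$. For the normal traces, let $\zeta\in C_c^\infty(B_1)$ and $\zeta_r(x)=\zeta((x-x_0)/r)$. By the weak form of \eqref{surfsys},
$$\Big|\int_\G\mu H\cdot\nu\,\zeta_r\Big|+\Big|\int_\G\eps E\cdot\nu\,\zeta_r\Big|\le Cr\,e(x_0,r)=o\big(r^2m(x_0,r)\big).$$
So the normal traces of the limit vanish too.

Extended by zero, $E^0_\pm$ and $H^0_\pm$ are therefore curl free and divergence free in $B_1$. They are harmonic there and vanish in a half ball, so they are identically zero. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{surf}]
We keep the notation of the proof of Theorem \ref{vol}, and put $\bar g(r)=\sup_{\G_r(x_0)}g$. The first inequality in \eqref{sdoub} follows, with a larger $n$, from \eqref{low} and Lemma \ref{trace}. We claim that
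\begin{equation}\label{gdoub}
\bar g(2r)\le C_N\bar g(r),\qquad r^\alpha|g|_{\alpha,\G_r(x_0)}\le C_N\bar g(2r).
\end{equation}
The second estimate follows from Lemma \ref{trace} and from part a) or c) of Proposition \ref{approx}. For $g=|F_+|+|F_-|$, the first follows from Lemma \ref{trace} and \eqref{mdoub}.

For $g=|E_T|$, consider $\phi(r)=\bar g(r)+a\,r\,m(r)$, with $a\ge1$ to be chosen. Then $\phi(r)\ge r^{n+1}$. Let $\mathcal P_0$ be the Taylor polynomial of degree $n+1$ at $x_0$ of the function $h_0$ given by Proposition \ref{approx} in $B_{r/2}(x_0)$. It depends on the tangential variables only. Set
$$\phi_r(\theta)=\sup_{\G_{\theta r}(x_0)}|\mathcal P_0|+a\,\theta r\,m_r(\theta).$$
Since $r\,m(r)\le\phi(r)/a$, we have
$$\theta^{n+1}\phi_r(\theta)\le C_1\phi_r(\theta^2),\qquad|\phi(\theta r)-\phi_r(\theta)|\le C_1(\theta^{n+2}+r^\alpha+a^{-1})\phi(r),$$
with $C_1$ independent of $a$. For $a$ large, Lemma \ref{iter} shows that $\phi$ is doubling. By Lemma \ref{trace}, $\phi$ and $\bar g$ are comparable, and \eqref{gdoub} is proved.

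By \eqref{gdoub}, $g\ge\bar g(2r)/C_N$ at some point of $\G_{r/2}(x_0)$. With a larger constant, the same bound then holds on a surface ball of radius $r/C_N$ around that point. This gives the second inequality in \eqref{sdoub}.

In particular $g^2$, as a function of $x'$, satisfies a reverse H\"older inequality on every square contained in $\{|x'|<r_0/2\}$. A weight with this property belongs to $A_p$ on those squares for some $p>1$, with $p$ and the $A_p$ constant controlled by the reverse H\"older constant \cite{cf}. This is \eqref{ap}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
Constants now depend also on $D,\G_I,\Sigma,R_*$, and we may assume that $\eta$ is small. Let $\Sigma'\subset\G_I$ be a compact neighborhood of $\Sigma$ in $\partial D$. After a fixed dilation, the local results apply at every point of $\Sigma'$. In particular $F_1$ and $F_2$ are bounded in $C^{0,\alpha}$ near $\Sigma'$. The Cartesian components of the scattered fields are radiating solutions of the Helmholtz equation. By Green's formula on $\partial B_{3R_*/2}$, they are bounded by $C/|x|$ for $|x|\ge2R_*$.

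We first pass from the far field to the near field, as in \cite{is}. Let $u$ be a component of $F_1-F_2$, and expand
$$u=\sum_{l,j}a_{lj}\,h^{(1)}_l(k|x|)\,Y_l^j(x/|x|),\qquad\sum_{l,j}|a_{lj}|^2\le C\eta^2 .$$
The spherical Hankel functions have no positive zeros, and $h_l^{(1)}(t)\sim(2l-1)!!/(it^{l+1})$ as $l\to\infty$, locally uniformly in $t>0$ \cite{ck}. We estimate the terms with $l<l_0$ by the far field, and the others by the bound on $\partial B_{2R_*}$. For $4R_*\le t\le5R_*$ this gives
$$\|u\|_{L^2(\partial B_t)}\le(Cl_0)^{l_0}\eta+C2^{-l_0}\le C\exp(-c|\log\eta|^{1/2}),$$
if $l_0$ is the integer part of $|\log\eta|^{1/2}$.

Solutions of the Helmholtz equation satisfy, on small concentric balls,
$$\sup_{B_{2r}}|u|\le C\big(\sup_{B_r}|u|\big)^{\theta_0}\big(\sup_{B_{4r}}|u|\big)^{1-\theta_0},$$
with $C$ and $\theta_0\in(0,1)$ independent of $r$ (see \cite{arrv}). Let $x_0\in\Sigma'$. We iterate this inequality along a chain of boundedly many balls in $D^+$, from the annulus to a point on the normal at $x_0$. We continue along the normal with geometrically decreasing radii, and reach $x_0+t\nu$ after $O(|\log t|)$ further steps. With the H\"older bound, we obtain
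$$|F_1-F_2|(x_0)\le Ct^\alpha+C\exp(-ct^{C}|\log\eta|^{1/2}).$$
Taking for $t$ a small negative power of $|\log\eta|$, we get $|F_1-F_2|\le C|\log\eta|^{-c}$ on $\Sigma'$.

Next, $|E_1|\ge1/2$ outside a fixed ball. The same inequality, iterated from a ball near $x_0$ towards that region, bounds $F_1$ from below near $x_0$. Hence $F_1$ satisfies \eqref{freq} at every point of $\Sigma'$, with $N\le C$. By \eqref{sdoub},
$$\sup_{\G_r(x_0)}|E_{1,T}|\ge cr^n\qquad\mbox{for }x_0\in\Sigma,\quad r\le c .$$
The boundary conditions give
\begin{equation}\label{diff}
(\lambda_1-\lambda_2)E_{1,T}=\nu\times(H_1-H_2)-\lambda_2(E_1-E_2)_T .
\end{equation}
We evaluate this at a point of $\G_r(x_0)$ where $|E_{1,T}|\ge cr^n/2$, and use the H\"older continuity of $\lambda_1-\lambda_2$. This yields
$$|\lambda_1-\lambda_2|(x_0)\le2Mr^\alpha+Cr^{-n}|\log\eta|^{-c}.$$
Optimizing in $r$ proves the stability estimate.

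Finally, suppose that the far fields coincide and that $\lambda_2$ is only bounded. Then $F_1=F_2$ in $D^+$, by Rellich's lemma and analyticity, so the right hand side of \eqref{diff} vanishes. The field $F_1$ vanishes on no open set. By Theorem \ref{surf}, $E_{1,T}\ne0$ almost everywhere on $\G_I$, and hence $\lambda_1=\lambda_2$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ae} V. Adolfsson, L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997), 935--969.
\bibitem{arrv} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.
\bibitem{asv} G. Alessandrini, E. Sincich, S. Vessella, \emph{Stable determination of surface impedance on a rough obstacle by far field data}, arXiv:1207.5421.
\bibitem{aks} N. Aronszajn, A. Krzywicki, J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962), 417--453.
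\bibitem{bct} J. M. Ball, Y. Capdeboscq, B. Tsering Xiao, \emph{On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients}, arXiv:1201.2006.
\bibitem{bcj} M. Bellassoued, M. Choulli, A. Jbalia, \emph{Stability of the determination of the surface impedance of an obstacle from the scattering amplitude}, arXiv:1201.2552.
\bibitem{ccm} F. Cakoni, D. Colton, P. Monk, \emph{The electromagnetic inverse-scattering problem for partly coated Lipschitz domains}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 661--682.
\bibitem{cam} F. Cakoni, P. Monk, \emph{The determination of anisotropic surface impedance in electromagnetic scattering}, Methods Appl. Anal. 17 (2010), 379--394.
\bibitem{cf} R. R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.
\bibitem{ck} D. Colton, R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.
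\bibitem{com} M. Costabel, A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.
\bibitem{dlzz} H. Diao, H. Liu, L. Zhang, J. Zou, \emph{Unique continuation from a generalized impedance edge-corner for Maxwell's system and applications to inverse problems}, arXiv:2005.06352.
\bibitem{gl} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.
\bibitem{ge} W. Gerner, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds with boundary}, arXiv:2207.02029.
\bibitem{ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{ho2} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. Partial Differential Equations 8 (1983), 21--64.
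\bibitem{is} V. Isakov, \emph{Stability estimates for obstacles in inverse scattering}, J. Comput. Appl. Math. 42 (1992), 79--88.
\bibitem{kn} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.
\bibitem{li} Z. Li, \emph{Unique continuation for Neumann problems via Weiss-type monotonicity formulas}, arXiv:2612.29179.
\bibitem{liu} M. Liu, \emph{Boundary measurements and unique continuation for scalar H\"older conductivities}, arXiv:2612.10207.
\bibitem{mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem{nw} T. Nguyen, J.-N. Wang, \emph{Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media}, Proc. Amer. Math. Soc. 140 (2012), 595--605.
\bibitem{ok} T. \=Okaji, \emph{Strong unique continuation property for time harmonic Maxwell equations}, J. Math. Soc. Japan 54 (2002), 89--122.
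\bibitem{pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem{sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.
\bibitem{si} E. Sincich, \emph{Stable determination of the surface impedance of an obstacle by far field measurements}, SIAM J. Math. Anal. 38 (2006), 434--451.
\bibitem{vo} V. Vogelsang, \emph{On the strong unique continuation principle for inequalities of Maxwell type}, Math. Ann. 289 (1991), 285--295.
\end{thebibliography}
\end{document}
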